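# Totally ordered idempotent monoids via principal ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Santschi's theorem that every totally ordered idempotent monoid is a unique nested sum of copies of four algebras with two or three elements. The summands are indexed by the proper principal ideals, and a single inequality determines both their shape and their relative position. The same viewpoint shortens the proofs of three applications to semilinear idempotent distributive ℓ-monoids: the description of the subdirectly irreducible algebras, the countability of the subvariety lattice, and the known classification of subvarieties with the amalgamation property.

## 1. Introduction

Nested sums build an ordered algebra by inserting one component in place of the identity of another. They appear for BL-algebras in [1] and for residuated lattices in [7]. The main theorem of Santschi [16, Theorem 3.15] states that four components suffice to build every totally ordered idempotent monoid, and that the decomposition is unique. His results on semilinear idempotent distributive ℓ-monoids rest on this representation.

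The proof in [16] starts from Green's relation $\mathscr D$. Following Dubreil-Jacotin [6], it first identifies the distinct $\mathscr D$-related elements with the non-commuting pairs. A lemma on triples then shows that the proposed order on the classes is well defined. It remains to verify that this order is a chain and that the sum agrees with the given algebra.

A second route uses the structure theorem for semigroups satisfying $ab\in\{a,b\}$ (see [13, 14]). Its direct proof by Couceiro, Devillet, and Marichal [3, Theorem 2.1] checks in four cases that the relation $a\in\{ab,ba\}$ is transitive, and analyses the classes by another case distinction on triples. The total order is then treated separately. Gil-Férez, Jipsen, and Metcalfe [8] use the relation $ab=a$ for residuated chains. This relation is clearly transitive but need not be total, so non-central elements require their own analysis.

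In this paper, we start from inclusion of principal ideals, which needs no check of transitivity or well-definedness. The identity $xby=(xb)(by)$ then yields the inequality
$$a\in MbM \ \text{ and }\ a\le e\quad\Longrightarrow\quad a\le b .$$
This inequality and its dual isolate the identity, bound the size of the summands, and give the order of the nested sum. No case analysis on triples is needed.

The ingredients are classical. The ideal preorder is Green's [10], and its classes are those used in [16]. Lemma 3.1(i) and its proof are known (see [4, 8]), and Lemma 3.1(ii) is a special case of the standard description of this preorder in bands. Our contribution is the short derivation of the theorem from these facts.

Section 2 fixes notation. Section 3 contains the whole proof of the representation theorem (Theorem 3.2) and uses no outside result. Sections 4–6 give shorter proofs of the three applications. We do not revisit the explicit equations for commutative varieties or the criterion for amalgamating individual spans in [16].

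## 2. Preliminaries

An *ordered monoid* is a monoid $\mathbf M$ with identity $e$ and a total order such that $a\le b$ implies $cad\le cbd$. It is *idempotent* if $a^2=a$ for all $a$. An element is *negative* if $a<e$ and *positive* if $a>e$; this is its *sign*. Reversing the order gives another ordered monoid, so we may argue by duality.

We regard ordered monoids as algebras in the signature $\wedge,\vee,\cdot,e$. Their congruences are the monoid congruences with convex classes, and $\Delta$ denotes the trivial congruence. Subdirectly irreducible algebras are non-trivial by convention. For general universal algebra, including Birkhoff's subdirect representation theorem, see [2].

The variety $\mathsf{SemIdDLM}$ of *semilinear idempotent distributive ℓ-monoids* consists of the idempotent members of the variety generated by the ordered monoids. The following two theorems are used only in Sections 5 and 6.

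**Theorem 2.1** (Jónsson [12, Section 3]). *Let $\mathbf B\le\prod_{i\in I}\mathbf A_i$ have a distributive congruence lattice, and let $\mathbf B/\theta$ be subdirectly irreducible. Then there is an ultrafilter $U$ on $I$ such that, for $a,b\in B$, $\{i\mid a_i=b_i\}\in U$ implies $a\mathrel\theta b$. Hence the subdirectly irreducible members of a congruence-distributive variety $V(\mathsf K)$ lie in $HSP_U(\mathsf K)$, and in $HS(\mathsf K)$ if $\mathsf K$ is a finite set of finite algebras.*

Algebras with a lattice reduct are congruence-distributive. In particular, the subdirectly irreducible members of $\mathsf{SemIdDLM}$ are totally ordered.

**Theorem 2.2** (Higman [11]). *For every infinite sequence $w_1,w_2,\dots$ of words over a finite alphabet, there are $i<j$ such that $w_i$ is obtained from $w_j$ by deleting letters.*

## 3. Nested sums

We call the following idempotent ordered monoids *basic*:

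- $\mathbf C_2$, with universe $\bot<e$;
- $\mathbf C_2^\partial$, with universe $e<\top$;
- $\mathbf G_3$, with universe $\bot<e<\top$ and $xy=x$ for $x,y\ne e$;
- $\mathbf D_3$, with universe $\bot<e<\top$ and $xy=y$ for $x,y\neq e$.

Let $\langle C,\sqsubseteq\rangle$ be a chain, possibly empty, and let $\mathbf M_c$ ($c\in C$) be copies of basic algebras that pairwise share only $e$. Their *nested sum* $\boxplus_{c\in C}\mathbf M_c$ has universe $\{e\}\cup\bigcup_c M_c$. Its product and order extend those of the summands by the following rule, for $c\sqsubset d$, $a\in M_c\setminus\{e\}$, and $b\in M_d\setminus\{e\}$:
$$ab=ba=a,\qquad a<b\ \text{ if } a<e,\qquad b<a\ \text{ if } e<a. \tag{N}$$

In any monoid $\mathbf M$, define
$$a\preceq b \quad:\Longleftrightarrow\quad MaM\subseteq MbM\quad\Longleftrightarrow\quad a\in MbM .$$
This is a preorder with greatest element $e$. We write $\sim$ for its equivalence relation and $\prec$ for its strict part.

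**Lemma 3.1.** *Let $\mathbf M$ be an idempotent ordered monoid and $a,b\in M$.*

(i) *$ab\in\{a,b\}$.*

(ii) *$a\preceq b$ if and only if $a\in\{ab,ba\}$.*

(iii) *Suppose $a\preceq b$. If $a\le e$, then $a\le b$. If $e\le a$, then $b\le a$.*

*Proof.* (i) By duality, assume $ab\le e$. Then $ab=a(ab)\le a$ and $ab=(ab)b\le b$, so $ab\le a\wedge b=(a\wedge b)^2\le ab$.

(ii) If $a=xby=(xb)(by)$, then $a=xb$ or $a=by$ by (i), so $ab=a$ or $ba=a$. The converse is trivial.

(iii) By (ii), $a=ab$ or $a=ba$. Multiply the inequality between $a$ and $e$ by $b$ on that side. ∎

**Theorem 3.2** (Representation theorem). *Every idempotent ordered monoid $\mathbf M$ is a nested sum $\boxplus_{c\in C}\mathbf M_c$ of basic algebras. The chain $C$ and its summands are unique up to isomorphism.*

*Proof.* We use parts (i)–(iii) of Lemma 3.1. By (i), the preorder $\preceq$ is total, so the $\sim$-classes other than that of $e$ form a chain $C$. Also by (i), each $M_c:=c\cup\{e\}$ is a subuniverse.

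If $a\sim b$ and both are $\le e$ or both are $\ge e$, then (iii), applied in both directions, gives $a=b$. So the class of $e$ is $\{e\}$, and each $c\in C$ is a singleton or a pair $a<e<b$. A singleton gives $\mathbf C_2$ or $\mathbf C_2^\partial$. For a pair, (ii) gives $\{ab,ba\}=\{a,b\}$, so $\mathbf M_c$ is $\mathbf G_3$ or $\mathbf D_3$.

If $a\prec b$, then $b\notin\{ab,ba\}$, so $ab=ba=a$ by (i). Together with (iii), this is (N). Hence $\mathbf M=\boxplus_{c\in C}\mathbf M_c$.

For uniqueness, take any decomposition into basic algebras and non-identity elements $a\in M_c$, $b\in M_d$. By the definition of the sum, $a\in\{ab,ba\}$ if and only if $c\sqsubseteq d$. So by (ii), the sets $M_c\setminus\{e\}$, in their given order, are exactly the classes used above. ∎

**Remark 3.3.** Conversely, every nested sum of basic algebras is an idempotent ordered monoid. Its order lists the negative elements by increasing index, then $e$, then the positive elements by decreasing index.

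For the remaining axioms, let $r$ be the monotone, product-preserving map from the convex set $U_c=\bigcup_{d\sqsupseteq c}M_d$ onto $M_c$ that sends the later summands to $e$. If $c$ is the least index of a non-identity element among $x,y,z$, then both bracketings of $xyz$ equal $r(x)r(y)r(z)$. Left multiplication by $a\in M_c\setminus\{e\}$ fixes everything outside $U_c$ and acts on $U_c$ as $x\mapsto a\,r(x)$, so it is monotone. The same holds on the right.

Finite idempotent ordered monoids thus correspond to words over the four basic algebras. By Lemma 3.1, every subset containing $e$ is a subuniverse, and its preorder is the restriction of $\preceq$. So deleting a letter, or replacing a three-element letter by a two-element one, gives a subalgebra.

## 4. Subdirectly irreducible algebras

Let $\mathbf M=\boxplus_{c\in C}\mathbf M_c$ be as in Theorem 3.2. Call $m\ne e$ *innermost* if $a\preceq m$ for all $a\neq e$. Such an element exists exactly when $C$ has a greatest element.

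Call $\mathbf M$ *alternating* if, whenever $a\prec b$ have the same sign, some $p$ of the opposite sign satisfies $a\preceq p\preceq b$. Such a $p$ always exists if $a$ or $b$ lies in a three-element summand. So the condition says that between any two summands $\mathbf C_2$, and between any two summands $\mathbf C_2^\partial$, there is a summand of another type.

**Lemma 4.1.** *Let $\theta$ be a congruence of $\mathbf M$ and $a,b\in M$.*

(i) *Let $a\preceq b$ and $B=\{x\mid a\preceq x\preceq b\}$. If $b=e$, or if all members of $B$ have the same sign, then $\Delta\cup B^2$ is a congruence.*

(ii) *If $a\mathrel\theta e$ and $a\preceq b$, then $b\mathrel\theta e$.*

(iii) *If $\mathbf M$ is alternating, $a\mathrel\theta b$, and $a\ne b$, then $a\mathrel\theta e\mathrel\theta b$.*

*Proof.* (i) The set $B$ is closed under products. Multiplication on either side by $x\notin B$ is constant on $B$ if $x\prec a$, and is the identity on $B$ if $b\prec x$. So it remains to prove convexity.

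An element $x$ between $y$ and $e$ satisfies $y\preceq x$, since $yx$ lies between $yy=y$ and $ye=y$. Now let $y\le x\le z$ with $y,z\in B$. Then $x$ lies between $e$ and one of $y,z$, so $a\preceq x$. If $b=e$, we are done. If the members of $B$ are negative, then $x\le z<e$ gives $x\preceq z\preceq b$. The positive case is dual.

(ii) Both $ab$ and $ba$ are congruent to $b$, and one of them is $a$.

(iii) If $e$ lies between $a$ and $b$, use convexity. Otherwise we may assume that $a\prec b$ have the same sign, and choose $p$ as in the definition. Then $a\in\{pa,ap\}$ and $p\in\{pb,bp\}$. Since $a\prec p$ or $p\prec b$, the element $p$ commutes with $a$ or with $b$. Hence $\langle a,p\rangle$ equals $\langle pa,pb\rangle$ or $\langle ap,bp\rangle$, so $a\mathrel\theta p$. As $e$ lies between $a$ and $p$, convexity applies again. ∎

Write $\mu_a$ for the congruence in (i) with $b=e$. It is non-trivial for $a\neq e$.

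**Theorem 4.2** ([16, Theorem 4.6]). *For an idempotent ordered monoid $\mathbf M$, the following are equivalent:*

1. *$\mathbf M$ is subdirectly irreducible.*
2. *$\mathbf M$ is alternating and has an innermost element $m$.*
3. *The congruences of $\mathbf M$ form a chain with an atom.*

*In this case, every homomorphism $f$ on $\mathbf M$ with $f(m)\ne e$ is injective.*

*Proof.* (1) ⇒ (2): Choose $u\ne v$ that are identified by every non-trivial congruence. Using $\mu_a$, we get $a\preceq u$ and $a\preceq v$ for all $a\ne e$. So one of $u,v$ is innermost. They cannot have the same sign, as then $u\sim v$ and hence $u=v$. If $\mathbf M$ were not alternating, Lemma 4.1(i) would give a non-trivial congruence that identifies distinct elements only if they have the same sign, a contradiction.

(2) ⇒ (3): By Lemma 4.1(ii) and (iii), each congruence has the form $\Delta\cup F^2$, where the class $F$ of $e$ is upward closed for $\preceq$. The upward closed sets of a total preorder form a chain. If $F\neq\{e\}$, then $m\in F$. So $\mu_m$ is the least non-trivial congruence, which also proves the last assertion.

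(3) ⇒ (1) is immediate. ∎

In particular, a finite idempotent ordered monoid is subdirectly irreducible exactly when its word is non-empty and has no two adjacent letters $\mathbf C_2$ and no two adjacent letters $\mathbf C_2^\partial$. Let $\mathbf C_n$ be the $n$-element algebra $\mathbf C_2\boxplus\mathbf C_2^\partial\boxplus\mathbf C_2\boxplus\cdots$, and let $\mathbf C_n^\partial$ be its order dual. Both are subdirectly irreducible for $n\ge2$.

## 5. The lattice of subvarieties

Every subvariety of $\mathsf{SemIdDLM}$ is generated by its finite subdirectly irreducible members. Indeed, an equation that fails in it fails in a totally ordered member. It then fails in the finite subalgebra consisting of $e$ and the values of the variables, and hence in a subdirectly irreducible quotient of that subalgebra.

As in [15, 16], we now apply Higman's theorem. We need neither local finiteness nor a description of the subvariety lattice by order ideals.

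**Theorem 5.1** (cf. [16, Theorem 5.6]). *The subvariety lattice of $\mathsf{SemIdDLM}$ is countably infinite. Moreover, every subvariety is finitely axiomatized relative to $\mathsf{SemIdDLM}$.*

*Proof.* Suppose $\mathsf V_1\supsetneq\mathsf V_2\supsetneq\cdots$ are subvarieties, and choose finite totally ordered $\mathbf M_i\in\mathsf V_i\setminus\mathsf V_{i+1}$. By Theorem 2.2, there are $i<j$ such that $\mathbf M_i$ embeds into $\mathbf M_j\in\mathsf V_{i+1}$, a contradiction.

So the process of adding the equations of a subvariety one at a time, each not implied by the previous ones, must stop. This gives finite relative axiomatizations, and hence countability. By Theorem 2.1, $\mathbf C_n\notin V(\mathbf C_k)$ for $n>k$, so there are infinitely many subvarieties. ∎

## 6. Amalgamation

A variety $\mathsf V$ has the *amalgamation property* if, for all embeddings $i_k\colon\mathbf B\to\mathbf N_k$ in $\mathsf V$ ($k=1,2$), there are $\mathbf D\in\mathsf V$ and embeddings $j_k\colon\mathbf N_k\to\mathbf D$ with $j_1i_1=j_2i_2$.

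The classification in [16] passes through the congruence extension property and several general transfer theorems. We use only spans over two-element algebras and a standard injectivity argument in the style of [5, 9].

**Lemma 6.1.** *Let $\mathsf V\subseteq\mathsf{SemIdDLM}$ be a variety with the amalgamation property. Let $\mathbf A,\mathbf B\in\mathsf V$ be subdirectly irreducible, and let $a\in A$ and $b\in B$ have the same sign. Then there are a subdirectly irreducible $\mathbf E\in\mathsf V$ with $\mathbf A\le\mathbf E$ and a homomorphism $f\colon\mathbf B\to\mathbf E$ with $f(b)=a$.*

*Proof.* Amalgamate $\mathbf A$ and $\mathbf B$ over their isomorphic subalgebras $\{e,a\}$ and $\{e,b\}$. Write the amalgam as a subdirect product of subdirectly irreducible algebras. Since $\mathbf A$ is subdirectly irreducible, some projection is injective on $\mathbf A$. Take $\mathbf E$ to be that factor. ∎

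**Theorem 6.2** ([16, Theorem 7.27]). *A non-trivial finitely generated subvariety $\mathsf V$ of $\mathsf{SemIdDLM}$ has the amalgamation property if and only if it is $V(\mathbf C_2,\mathbf C_2^\partial)$ or is generated by one of $\mathbf C_2$, $\mathbf C_2^\partial$, $\mathbf C_3$, $\mathbf C_3^\partial$, $\mathbf G_3$, $\mathbf D_3$.*

*Proof.* Suppose $\mathsf V$ has the amalgamation property. By Theorem 2.1, it has a finite subdirectly irreducible member $\mathbf A$ of largest size. For this $\mathbf A$, Lemma 6.1 always gives $\mathbf E=\mathbf A$.

Let $a$ be the least element of $\mathbf A$, and suppose $a<b<e$. Lemma 6.1 gives an endomorphism $f$ with $f(b)=a$. Then $f(a)\le f(b)=a$, so $f(a)=f(b)$. Lemma 4.1(iii) now gives $f(b)=e$, a contradiction. By this and its dual, $\mathbf A$ has at most one element of each sign.

If $|A|=2$, then $\mathsf V$ is generated by $\mathbf C_2$, by $\mathbf C_2^\partial$, or by both. Otherwise $\mathbf A$ is one of the four listed three-element algebras. By Lemma 6.1, each subdirectly irreducible $\mathbf B\in\mathsf V$ has a homomorphism to $\mathbf A$ that does not send a chosen innermost element to $e$. This is an embedding by Theorem 4.2, so $\mathsf V=V(\mathbf A)$.

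Conversely, let $\mathsf K$ be one of the seven generating sets and $\mathsf V=V(\mathsf K)$. Every member of $HS(\mathsf K)$ embeds into a member of $\mathsf K$, since the three-element generators contain both two-element algebras. Hence $\mathsf V=ISP(\mathsf K)$ by Theorem 2.1.

We claim that, for $\mathbf B\le\mathbf N\in\mathsf V$ and $\mathbf A\in\mathsf K$, every homomorphism $f\colon\mathbf B\to\mathbf A$ extends to $\mathbf N$. This is clear if $f$ is constant. Otherwise its image is subdirectly irreducible. Embed $\mathbf N$ into a product of members of $\mathsf K$. Every ultraproduct of these factors is isomorphic to a member of $\mathsf K$. So Theorem 2.1 gives homomorphisms $g\colon\mathbf N\to\mathbf A'\in\mathsf K$ and $h\colon g[\mathbf B]\to\mathbf A$ with $f=hg$ on $B$.

If $g[B]=A'$, then $hg$ extends $f$. Otherwise $g[B]$ has two elements and $\mathbf A'=\mathbf A$ has three. As $h$ is non-constant and $\mathbf A$ has one element of each sign, $h$ is the inclusion. Then $g$ extends $f$, and the claim is proved.

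Given $i_1,i_2$, choose embeddings $u_k\colon\mathbf N_k\to\mathbf Q_k$ into products of members of $\mathsf K$. Applied coordinatewise, the claim gives $v_1\colon\mathbf N_1\to\mathbf Q_2$ and $v_2\colon\mathbf N_2\to\mathbf Q_1$ with $v_1i_1=u_2i_2$ and $v_2i_2=u_1i_1$. The embeddings $\langle u_1,v_1\rangle$ and $\langle v_2,u_2\rangle$ into $\mathbf Q_1\times\mathbf Q_2$ form an amalgam. ∎

Let $\mathbf G_{2n+1}$ and $\mathbf D_{2n+1}$ be the nested sums of $n$ copies of $\mathbf G_3$ and of $\mathbf D_3$, respectively.

**Theorem 6.3** ([16, Corollary 7.31]). *If a subvariety $\mathsf V$ of $\mathsf{SemIdDLM}$ has the amalgamation property and is not finitely generated, then it is generated by all $\mathbf C_n$, by all $\mathbf G_{2n+1}$, or by all $\mathbf D_{2n+1}$.*

*Proof.* The variety $\mathsf V$ has finite subdirectly irreducible members with arbitrarily long words. In such a word, any two adjacent summands together contain elements of both signs. Choosing one element from each of several disjoint adjacent pairs shows that $\mathsf V$ contains all $\mathbf C_n$.

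If $\mathsf V$ contains neither $\mathbf G_3$ nor $\mathbf D_3$, then each finite subdirectly irreducible member embeds into some $\mathbf C_n$, and we are done. By symmetry, we may therefore assume $\mathbf G_3\in\mathsf V$.

Let $\mathbf A\in\mathsf V$ be finite and subdirectly irreducible, and let $a\in A\setminus\{e\}$. Apply Lemma 6.1 with $\mathbf B=\mathbf G_3$. Both non-identity elements of $\mathbf G_3$ are innermost, so $f$ is an embedding. Thus $f[\mathbf G_3]$ is the summand of $\mathbf E$ containing $a$, and it includes the summand of $\mathbf A$ containing $a$.

It follows that $\mathbf A$ has no summand $\mathbf D_3$, so it embeds into some $\mathbf G_{2n+1}$. It also follows that the word of the subalgebra $A\cup f[G_3]$ is that of $\mathbf A$ with the letter containing $a$ replaced by $\mathbf G_3$. This subalgebra is again a finite subdirectly irreducible member of $\mathsf V$. Starting from $\mathbf C_{n+1}$ and replacing each letter in turn gives $\mathbf G_{2n+1}\in\mathsf V$. ∎

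Whether these last three varieties have the amalgamation property is left open in [16], and we do not decide it here.
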